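\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mV}{\mathrm{V}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bl}{\boldsymbol{\ell}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\Box$\par\medskip}

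\begin{document}

\begin{center}
{\bf\LARGE Uniformly optimal approximation of the Poisson\\[6pt] equation around a small planar inclusion}\\[14pt]
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
We study the Dirichlet problem for the Poisson equation in a planar domain with a Lipschitz hole of size $\delta$, on a mesh of size $h$ that ignores the hole. For every $k\ge1$ we construct a conforming Galerkin method in which the hole contributes at most $Ch^k\|f\|_{\mH^{k-1}}$ to the error. This optimal bound holds in the energy norm of the whole perforated domain, contains no modelling error, and assumes no relation between $\delta$ and $h$. At first order it is enough to multiply the usual basis functions by the capacity potential of the hole and to add two unknowns. We also give the sharp dependence on $\delta$ of the error in the scheme of Chesnel and Claeys, for square integrable data.\\

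\noindent\textbf{Key words.} Small hole, singular perturbation, unfitted finite elements, partition of unity, conformal mapping, uniform error estimates.

\section{Introduction}

Let $\Om,\om\subset\R^2$ be bounded Lipschitz domains, with $0\in\Om$ and $\om$ simply connected\footnote{Cavities in the inclusion would carry Dirichlet problems of their own, decoupled from the rest.}. For small $\delta>0$, set $\om_\delta:=\delta\om$ and $\Om_\delta:=\Om\setminus\overline{\om}_\delta$. Given $f\in\mL^2(\Om)$, we want to compute the solution of
\begin{equation}\label{Pb}
u_\delta\in\mH^1_0(\Om_\delta),\qquad -\Delta u_\delta=f\quad\text{in }\Om_\delta,
\end{equation}
by solving one linear system, on a mesh of $\Om$ of size $h$ that takes no account of the hole. We write $\mD(x,r)$ for the open disk of centre $x$ and radius $r$, and $\mD_r:=\mD(0,r)$.

Forgetting the hole produces an error of order $|\ln\delta|^{-1}$, even far from it \cite{MNP}. Chesnel and Claeys \cite{CC} removed this error by a rank one modification of the usual formulation. With $\PP_1$ elements, and when the problem without hole is $\mH^2$-regular, their main result (Proposition 4.3 there) reads
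\begin{equation}\label{CCest}
\|u_\delta-\hat u^h_\delta\|_{\mH^1(\Om\setminus\overline{\mD}_r)}\le C_{r,\epsilon}\,(\delta^{1-\epsilon}+h)\,\|f\|_{\mL^2(\Om)}\qquad\forall r,\epsilon>0,
\end{equation}
where $\hat u_\delta^h$ is the computed field. This estimate concerns only the far field, and it stops improving once $h$ is smaller than $\delta$. For the version of the scheme used in practice they assume $f\in\mH^2(\Om)$, and leave open whether this can be weakened.

Several other techniques are available. One can superpose separately computed terms of the asymptotic expansion \cite{BD}, combine explicit singular functions with finite elements \cite{BSS}, or stabilise a fictitious domain method \cite{BG}. For circular holes, Boulakia, Grandmont, Lespagnol and Zunino \cite{BGLZ} impose the boundary condition on finitely many modes, and discretize the reduced problem by augmented finite elements which are robust with respect to $\delta$; see also \cite{HZ}. A truncated expansion or a reduced problem leaves a modelling error, which does not tend to zero with $h$ when $\delta$ and the number of terms are fixed. Multiscale methods \cite{LLL,ELM} handle general geometries, but their basis functions are computed on a fine mesh resolving the holes, and must be recomputed when the holes or the coarse mesh change.

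The goal of this article is to construct, for every $k\ge1$, a method satisfying
\begin{equation}\label{Goal}
\|u_\delta-u^h_\delta\|_{\mH^1(\Om_\delta)}\le C\,\big(h^k+\eps_k(h)\big)\,\|f\|_{\mH^{k-1}(\Om)}\qquad\forall\delta\in(0,\delta_0],\ \forall h>0.
\end{equation}
Here $\eps_k(h)$ is the error of the underlying finite element space for the problem \emph{without} hole, so that $\eps_k(h)\le Ch^k$ in the usual situations. In contrast with (\ref{CCest}), there is no term in $\delta$, the near field is included, and the order is arbitrary. The number of unknowns is a fixed multiple of the usual one, and no space of dimension $O(h^{-2})$ can give a better rate than $h^k$. Since $\om$ is only Lipschitz, $u_\delta$ is in general not in $\mH^2(\Om_\delta)$. Thus, even for fixed $\delta$ and $k=1$, standard elements on a fitted quasi-uniform mesh do not satisfy (\ref{Goal}).

A method which converges for fixed $\delta$ must know more about $\om$ than its capacity, the only datum used in \cite{CC}. Ours uses finitely many \emph{profiles}, which solve exterior problems for the reference shape $\om$ and do not depend on $\delta$, $h$, $\Om$ or $f$. They enter either through the partition of unity method of Melenk and Babu\v{s}ka \cite{MB}, or as a weight multiplying the basis functions, as in Kantorovich's method \cite{KK} and its descendants \cite{HRW,DL}. These constructions are classical. What is new, to our knowledge, is their approximation theory for a Lipschitz boundary, uniformly in the scale. The article is theoretical: profiles and integrals are taken to be exact, and conditioning is not discussed.

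We proceed as follows. Section \ref{secProfiles} introduces the profiles, and Section \ref{secConstr} the discrete problems. In Section \ref{secHigh} we prove (\ref{Goal}) for all $k$ (Proposition \ref{MainHigh}). In Section \ref{secWeight} we prove it for $k=1$ with the much simpler weighted method (Proposition \ref{MainWeight}). These are the two main results. In Section \ref{secCC} we return to the scheme of \cite{CC}: we remove the assumption $f\in\mH^2(\Om)$ and replace $\delta^{1-\epsilon}$ by the sharp quantity $\delta|\ln\delta|^{-1/2}$.

\section{Profiles associated with the inclusion}\label{secProfiles}

We identify $\R^2$ with $\mathbb{C}$ and set $K:=\overline\om$, $\Xi:=\R^2\setminus K$, $d(x):=\operatorname{dist}(x,K)$. If $D$ is a disk, $tD$ is the concentric disk dilated by $t$. The space of polynomials of degree at most $k$ is $\PP_k$, with $\PP_{-1}=\{0\}$. The constants $C,c>0$ never depend on $\delta$, $h$ or $f$, nor on the points and radii under consideration.

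Let $\Phi$ be a conformal map of $\Xi$ onto $\{|\zeta|>1\}$ which fixes infinity, and write $\zeta=\Phi(\xi)=\rho e^{i\theta}$. The first profile is the capacity potential
\[
P:=\ln|\Phi|,\qquad P(\xi)=\ln(|\xi|/\mathsf{c})+O(|\xi|^{-1})\quad\text{as }|\xi|\to\infty,
\]
where $\mathsf c$ is the logarithmic capacity of $K$. (The function called $P$ in \cite{CC} is $-P/2\pi$.) For $m\ge0$ we define
\[
\cH_m:=\operatorname{span}\big\{\ln\rho,\ (\rho^j-\rho^{-j})\cos j\theta,\ (\rho^j-\rho^{-j})\sin j\theta\ :\ 1\le j\le m\big\}.
\]
Equivalently, $\cH_m$ consists of the functions
\begin{equation}\label{qT}
q_T=\Re\int_1^{\zeta}T(s)\,\frac{ds}{s},\qquad\text{where }T(s)=\sum_{|j|\le m}c_js^j\text{ is real on the unit circle}.
\end{equation}
For $p$ continuous on $\partial\om$, let $\cB p$ be the bounded harmonic function in $\Xi$ with boundary values $p$. For $k\ge1$ we set
\[
\cQ_k:=\cH_{k+1}+\{p-\cB p\ :\ p\in|\xi|^2\,\PP_{k-2}\}.
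\]
Since $\Delta$ maps $|\xi|^2\PP_{k-2}$ bijectively onto $\PP_{k-2}$, we have $\Delta\cQ_k=\PP_{k-2}$ in $\Xi$ and $\dim\cQ_k=\dim\PP_k+2$. All profiles are extended by zero on $K$. They are then continuous and belong to $\mH^1_{\rm loc}(\R^2)$. They are explicit when $\om$ is a disk.

We use three classical facts. The first two hold because $\partial\om$ is a quasicircle, so that $\Phi$ has a quasiconformal extension to the plane; see \cite{GH} and \cite[Chap.~3]{AIM}. The third is Dahlberg's theorem \cite{Dah,JK} (see \cite{Ken} for the plane), applied after an inversion.
\begin{itemize}
\item[(F1)] $\Phi$ extends to a homeomorphism of the plane such that, for every $t>0$, the inequality $|a-x|\le t|b-x|$ implies $|\Phi(a)-\Phi(x)|\le C_t|\Phi(b)-\Phi(x)|$.
\item[(F2)] There is $\Lambda_0\ge1$ such that any $x,y\in\Xi$ are joined by a curve $\gamma$ of length $|\gamma|\le\Lambda_0|x-y|$ satisfying $\Lambda_0\,d(\gamma(s))\ge\min(s,|\gamma|-s)$, where $s$ is the arc length.
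\item[(F3)] The harmonic measure $\nu$ of $\Xi$ at infinity, that is, the pull-back of $d\theta/2\pi$ by $\Phi$, has a density $\kappa$ with respect to arc length. For $y\in\partial\om$ and $R\le2$,
\[
\int_{\partial\om\cap\mD(y,R)}\kappa^2\,d\sigma\le C\,R^{-1}\,\nu(\mD(y,R))^2 .
\]
\end{itemize}
Taking $y$ far away in (F2), we see that
\begin{equation}\label{cork}
\text{for all $x\in\Xi$ and $r>0$ there is $x_*$ with $|x_*-x|\le\Lambda_0r$ and $d(x_*)\ge r$.}
\end{equation}
For $x\in\partial\om$, put $\mu(x,r):=\sup_{\mD(x,r)}P$.

\begin{lemma}\label{LemP}
There is $\alpha>1/2$, depending on $\om$, such that the following properties hold.
\begin{itemize}
\item[(i)] If $y\in\Xi$ and $|x-y|\le t\,d(y)$, then $P(x)\le C_tP(y)$. Moreover, $\mu(x,2r)\le C\mu(x,r)$ for $x\in\partial\om$.
\item[(ii)] For $x\in\partial\om$ and $r\le2$, we have $\mD(\Phi(x),c\mu(x,r))\subset\Phi(\mD(x,r))\subset\mD(\Phi(x),C\mu(x,r))$.
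\item[(iii)] For $x\in\partial\om$ and $r\le R\le1$, we have $\mu(x,r)\le C(r/R)^\alpha\mu(x,R)$.
\item[(iv)] If $y\in\partial\om$, $r\le R\le1$, and $Z\subset\partial\om\cap\overline{\mD}(y,R)$ is an $r/4$-separated set, then
\[
\sum_{x\in Z}\mu(x,r)^4\le C\,(r/R)^{1+2\alpha}\,\mu(y,R)^4 .
\]
\end{itemize}
\end{lemma}

\begin{pf}
(i) Let $y'\in\partial\om$ be such that $\Phi(y')=\Phi(y)/|\Phi(y)|$. Then $|x-y|\le t|y'-y|$, so (F1) gives $|\Phi(x)|-1\le(1+C_t)(|\Phi(y)|-1)$. The first claim follows, because $\ln(1+as)\le a\ln(1+s)$ for $a\ge1$, $s\ge0$. The second follows from the first, since by (\ref{cork}) the disk $\mD(x,r)$ contains a point $y$ with $d(y)\ge cr$.

(ii) Let $l_-$ and $l_+$ be the minimum and maximum of $|\Phi-\Phi(x)|$ on $\partial\mD(x,r)$. The set $\Phi(\mD(x,r))$ lies between the disks of centre $\Phi(x)$ and radii $l_\pm$. Hence $\ln(1+l_-)\le\mu(x,r)\le\ln(1+l_+)$. It remains to note that $l_+\le C$, and that $l_+\le Cl_-$ by (F1).

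(iii) The domain $\om$ contains a sector with vertex $x$, of fixed opening $2\theta_0$ and fixed radius $R_1$. By monotonicity of $\mu$ we may assume $R\le R_1$. Choose polar coordinates $(s,\theta)$ at $x$ in which $\mD(x,R)\cap\Xi\subset\{|\theta|<\pi-\theta_0\}$, and choose $\alpha>1/2$ with $\alpha(\pi-\theta_0)<\pi/2$. The maximum principle gives $P\le C\mu(x,R)(s/R)^\alpha\cos\alpha\theta$ in $\mD(x,R)\cap\Xi$.

(iv) By (ii), $\mu(x,r)$ is comparable to $\nu(\mD(x,r))$. The disks $\mD(x,r)$, $x\in Z$, have bounded overlap. So the Cauchy--Schwarz inequality, (F3) and (i) yield
\[
\sum_{x\in Z}\mu(x,r)^2\le Cr\int_{\partial\om\cap\mD(y,2R)}\kappa^2\,d\sigma\le C\,(r/R)\,\mu(y,R)^2 .
\]
On the other hand, $\max_{x\in Z}\mu(x,r)^2\le C(r/R)^{2\alpha}\mu(y,R)^2$ by (iii) and (i).
\end{pf}

\section{Construction of the discrete problems}\label{secConstr}

Fix $r_0>0$ with $\overline{\mD}_{2r_0}\subset\Om$ and $R_0\ge3$ with $K\subset\mD_{R_0/2}$. We assume throughout that
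\[
0<\delta\le\delta_0:=r_0/(4R_0),\qquad\text{and we set}\qquad L:=\ln\big(r_0/(R_0\delta)\big)\ge\ln4 .
\]
Let $\chi\in\mathscr{C}_0^\infty(\mD_{r_0})$ be equal to $1$ on $\mD_{r_0/2}$, and let $\psi(x):=1-\chi(2x)$. Then $\psi$ vanishes near $\overline\om_\delta$, and $\psi(1-\chi)=1-\chi$. Elements of $\mH^1_0(\Om_\delta)$ are extended by zero. In particular, the Poincar\'e inequality is uniform in $\delta$, and $\|u_\delta\|_{\mH^1(\Om)}\le C\|f\|_{\mL^2(\Om)}$.

Let $(\mathcal T^h)$ be a shape regular family of triangulations of polygons $\Om^h$, with $\overline\mD_{2r_0}\subset\Om^h\subset\Om$. Here $h$ is the largest diameter of a triangle; quasi-uniformity is not required. The hat function of the vertex $x_i$ is $\varphi_i$, its support is $S_i$, and $h_i:=\operatorname{diam}S_i$. Let $\mV^h\subset\mH^1_0(\Om)$ be any finite dimensional space containing the hat functions of the interior vertices. We measure its accuracy for the problem without hole by
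\[
\eps_k(h):=\sup\Big\{\inf_{v\in\mV^h}\|z-v\|_{\mH^1(\Om)}\ :\ z\in\mH^1_0(\Om),\ \|\Delta z\|_{\mH^{k-1}(\Om)}\le1\Big\}.
\]
For example, $\eps_1(h)\le Ch$ for $\PP_1$ elements on a convex polygon. On any polygon, $\eps_k(h)\le Ch^k$ for $\PP_k$ elements on suitable meshes with $O(h^{-2})$ triangles, graded at the corners of $\Om$ \cite{BNZ}.

All our methods have the form
\begin{equation}\label{Gal}
\begin{array}{|l}
\text{Find }u^h_\delta\in\mX\text{ such that}\\[3pt]
\displaystyle\int_{\Om_\delta}\nabla u^h_\delta\cdot\nabla v\,dx=\int_{\Om_\delta}fv\,dx\qquad\forall v\in\mX,
\end{array}
\end{equation}
with a finite dimensional space $\mX\subset\mH^1_0(\Om_\delta)$. This problem is symmetric and uniquely solvable, and
\begin{equation}\label{Cea}
\|u_\delta-u^h_\delta\|_{\mH^1(\Om_\delta)}\le C\inf_{v\in\mX}\|\nabla(u_\delta-v)\|_{\mL^2(\Om)} .
\end{equation}

\noindent\textbf{The method of order $k$.} Let $I$ be the set of indices of the interior vertices for which $S_i$ meets $\overline\mD_{r_0}$. We take
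\[
\mX^h_{\delta,k}:=\psi\,\mV^h+\operatorname{span}\{\varphi_i\,q(\cdot/\delta)\ :\ i\in I,\ q\in\cQ_k\}.
\]

\noindent\textbf{The weighted method.} Put $P_\delta:=P(\cdot/\delta)$. We have the classical identity
\begin{equation}\label{ground}
\int_{\Om_\delta}|\nabla z|^2\,dx=\int_{\Om_\delta}P_\delta^2\,|\nabla(z/P_\delta)|^2\,dx\qquad\forall z\in\mH^1_0(\Om_\delta).
\end{equation}
Indeed, for $z\in\mathscr C_0^\infty(\Om_\delta)$ the two integrands differ by $\nabla P_\delta\cdot\nabla(z^2/P_\delta)$, whose integral vanishes because $P_\delta$ is harmonic. The general case follows by density. Applying (\ref{ground}) to $z=P_\delta v$ with $v\in\mathscr C^\infty_0(\Om)$, and using density again, we see that $P_\delta\,\mH^1_0(\Om)\subset\mH^1_0(\Om_\delta)$. With $\mX=P_\delta\mV^h$ and $u_\delta^h=P_\delta w^h$, Problem (\ref{Gal}) becomes
\begin{equation}\label{Weighted}
\int_\Om P_\delta^2\,\nabla w^h\cdot\nabla v\,dx=\int_\Om P_\delta\,f\,v\,dx\qquad\forall v\in\mV^h .
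\end{equation}
For $\PP_1$ elements, the matrix of (\ref{Weighted}) is the usual stiffness matrix, with the contribution of each triangle multiplied by the mean of $P_\delta^2$ on it. Basis functions supported in the hole are dropped.

For data which are only square integrable we need two more functions. Fix $\vartheta\in\mathscr C^\infty(\R)$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $j=1,2$, let $Q_j:=\xi_j-\cB\xi_j$, extended by zero on $K$, and set
\begin{equation}\label{dipoles}
\eta_\delta(x):=\vartheta\Big(\frac1L\ln\frac{|x|}{R_0\delta}\Big),\quad Y_j(x):=\delta\,\eta_\delta(x)\,Q_j(x/\delta),\quad \mW^h_\delta:=P_\delta\mV^h+\operatorname{span}\{Y_1,Y_2\}.
\end{equation}

Both analyses start from the splitting $u_\delta=\chi u_\delta+(1-\chi)u_\delta$. The function $g:=\chi f-2\nabla\chi\cdot\nabla u_\delta-u_\delta\Delta\chi$ satisfies
\begin{equation}\label{split}
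\begin{gathered}
-\Delta(\chi u_\delta)=g\ \text{ in }\R^2\setminus\overline\om_\delta,\qquad-\Delta((1-\chi)u_\delta)=f-g\ \text{ in }\Om,\\
\|g\|_{\mH^{k-1}(\R^2)}\le C\|f\|_{\mH^{k-1}(\Om)} .
\end{gathered}
\end{equation}
The last bound is interior regularity in the fixed annulus $\mD_{2r_0}\setminus\overline\mD_{r_0/4}$.

\section{Analysis of the method of order $k$}\label{secHigh}

We first take $\delta=1$ and show that, at every point and every scale, the profiles play the role of Taylor polynomials. The use of polynomials corrected by the geometry, and of approximation across scales, follows ideas of Campanato \cite{Cam} and Avellaneda and Lin \cite{AL}.

For a disk $D$, let $\cZ(D)$ be the space of bounded continuous functions on $D$ which vanish on $D\cap K$ and are harmonic in $D\setminus K$. Define the seminorms
\[
e_m(v;x,r):=\inf_{q\in\cH_m}\ \sup_{\mD(x,r)}|v-q| .
\]

\begin{lemma}\label{LemHarm}
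Let $m\ge0$. For all $x\in\R^2$, $0<r\le R$ and $v\in\cZ(\mD(x,R))$, we have
\begin{equation}\label{HarmAll}
e_m(v;x,r)\le C\,(r/R)^{m+1}\sup|v| .
\end{equation}
If in addition $x\in\partial\om$ and $R\le1$, then
\begin{equation}\label{HarmBdry}
e_m(v;x,r)\le C\,\big(\mu(x,r)/\mu(x,R)\big)^{2m+2}\sup|v| .
\end{equation}
\end{lemma}

\begin{pf}
We normalise $\sup|v|=1$ and regard functions on $\Xi$ as functions of $\zeta$. The space $\cH_m$ does not change when $\Phi$ is composed with a rotation. Since $q=0$ is allowed, we may assume that the ratios on the right hand sides are smaller than any fixed constant.

We begin with (\ref{HarmBdry}). Assume $\Phi(x)=1$ and write $\zeta=e^{-it}$, so that $\Xi$ corresponds to $\Im t>0$. By Lemma \ref{LemP}(ii), in the variable $t$ the image of $\mD(x,R)$ contains $\{|t|<S\}$, and that of $\mD(x,r)$ lies in $\{|t|\le s\}$, where $S=c\mu(x,R)\le1$ and $s=C\mu(x,r)\le S/2$. Schwarz reflection gives, for $|t|<S$ and $\Im t>0$,
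\[
v=\sum_{n\ge1}a_n\Im t^n,\qquad a_n\in\R,\quad|a_n|\le2S^{-n}.
\]
By (\ref{qT}), $\cH_m$ consists of the functions $\Im\int_0^tT$, where $T$ is a real trigonometric polynomial of degree at most $m$. These $T$ form a space of dimension $2m+1$, and a nonzero one cannot have a zero of order $2m+1$. So the first $2m+1$ Taylor coefficients of $T$ can be prescribed. Hence for $1\le n\le2m+1$ there is $q_n\in\cH_m$ with $q_n=\Im t^n+O(|t|^{2m+2})$ for $|t|\le1$. For $|t|\le s$ we obtain $|v-\sum_{n\le2m+1}a_nq_n|\le C(s/S)^{2m+2}$, which is (\ref{HarmBdry}).

We turn to (\ref{HarmAll}). Applied to $v-q$ with $q\in\cH_m$, it takes the equivalent form $e_m(v;x,r)\le C(r/R)^{m+1}e_m(v;x,R)$. Such inequalities can be chained. Cutting $[r,R]$ at $d(x)$ and at $\max(1,d(x))$, we are left with three cases.

\smallskip\noindent\emph{Case 1: $d(x)\le r\le R\le1$.} If $\mD(x,r)\subset K$ there is nothing to prove. Otherwise there is $x'\in\partial\om$ with $|x-x'|\le r$. For $r\le R/4$ we have $\mD(x,r)\subset\mD(x',2r)\subset\mD(x',R/2)\subset\mD(x,R)$. The claim follows from (\ref{HarmBdry}) and Lemma \ref{LemP}(iii), since $\alpha\ge1/2$.

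\smallskip\noindent\emph{Case 2: $r\ge\max(1,d(x))$.} Then $|x|\le Cr$. Since $|\Phi(\xi)|$ is comparable to $1+|\xi|$ on $\Xi$, the function $v$ is harmonic for $1<\rho<S:=cR$, and $\rho\le s:=Cr$ on $\mD(x,r)$, where $1\le s\le S/2$. As $v$ vanishes for $\rho=1$,
\[
v=a_0\ln\rho+\sum_{j\ge1}(\rho^j-\rho^{-j})\Re(a_je^{ij\theta}),\qquad|a_j|\le CS^{-j}\quad(j\ge1).
\]
It suffices to truncate this series at $j=m$.

\smallskip\noindent\emph{Case 3: $R\le d(x)$.} Assume that $\varrho:=\Phi(x)$ is real and larger than $1$, and put
\[
b:=\frac{\zeta-\varrho}{\varrho-1},\qquad b^*:=\frac{\zeta^{-1}-\varrho}{\varrho-1},\qquad A:=\frac{\varrho}{\varrho-1}.
\]
We have $A\ge1$, $A\ln\varrho\ge1$ and $d\zeta/\zeta=db/(A+b)$. On the unit circle, $b^*=\overline b$. On the disk $|b|\le1$, which contains the segment $1\le\zeta\le\varrho$, we have $|\zeta|\ge1$ and $1\le|b^*|\le3$. We claim that for $0\le n\le m$ and $a\in\mathbb C$, $|a|\le1$, there is $q\in\cH_m$ such that
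\begin{equation}\label{jet}
q=\Re(ab^n)+O(|b|^{m+1})\qquad\text{for }|b|\le1/2,
\end{equation}
uniformly in $\varrho$.

For $n=0$, use (\ref{qT}) with $T_0=(bb^*)^m$. On $[1,\varrho]$ we have $bb^*\ge|b|$. Integrating over the first half of this segment gives $q_{T_0}(\varrho)\ge2^{-m}\ln\frac{1+\varrho}2\ge2^{-m-1}\ln\varrho$. Therefore
\[
q_0:=q_{T_0}/q_{T_0}(\varrho)=1+O\big((A\ln\varrho)^{-1}|b|^{m+1}\big),
\]
which proves (\ref{jet}) for $n=0$. For $n\ge1$, let $p$ be the Taylor polynomial of degree $m-1$ at $b=0$ of $an\,b^{n-1}(A+b)(b^*)^{-m}$. Its coefficients are $O(A)$ by Cauchy's estimates. Let $\overline p$ be the polynomial with the conjugate coefficients. Then
\[
T:=p(b)\,(b^*)^m+\overline p(b^*)\,b^m
\]
is admissible in (\ref{qT}). Moreover, $T=O(A)$ for $|b|\le1$, and $T=an\,b^{n-1}(A+b)+O(A|b|^m)$ for $|b|\le1/2$. Consequently $q_T(\varrho)=O(A\ln\varrho)$ and $q_T=q_T(\varrho)+\Re(ab^n)+O(|b|^{m+1})$. The function $q=q_T-q_T(\varrho)q_0$ satisfies (\ref{jet}).

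By Koebe's quarter theorem, $\Phi(\mD(x,R))$ contains the disk $|b|<S$, where $S:=R|\Phi'(x)|/(4(\varrho-1))$. In particular $S\le1$. By Koebe's growth theorem, $|b|\le16Sr/R$ on $\mD(x,r)$ when $r\le R/32$. Finally, $v=\sum_{n\ge0}\Re(a_nb^n)$ with $|a_n|\le2S^{-n}$. Replacing the terms $n\le m$ by means of (\ref{jet}) and discarding the others gives an error $O((|b|/S)^{m+1})$. This proves (\ref{HarmAll}).
\end{pf}

To include a source term we use a dyadic decomposition, as in Wang's proof of the Schauder estimates \cite{Wang}. Write $\langle F\rangle_D:=(|D|^{-1}\int_D|F|^{3/2})^{2/3}$ and $\cM F(y):=\sup_{D\ni y}\langle F\rangle_D$, the supremum being over disks. The Hardy--Littlewood theorem in $\mL^{4/3}$ shows that $\cM$ is bounded on $\mL^2(\R^2)$.

Suppose that $w\in\mH^1_{\rm loc}(\R^2)$ vanishes on $K$ and that $-\Delta w=F$ in $\Xi$, with $F\in\mL^2_{\rm loc}(\R^2)$. Put $D_j:=\mD(x,2^jr)$. Let $z_j\in\mH^1_0(D_j\setminus K)$ solve $-\Delta z_j=F$, and extend it by zero. Since $\partial\om$ is Lipschitz, $w$ and $z_j$ are continuous in $D_j$. By the maximum principle, $|z_j|$ is bounded by the Green potential of $|F|$ in $D_j$. H\"older's inequality then gives
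\begin{equation}\label{zj}
\sup|z_j|\le C\,(2^jr)^2\,\langle F\rangle_{D_j}.
\end{equation}
For every $J\ge0$ we have, in $D_0$,
\begin{equation}\label{tele}
w=z_0+\sum_{j=1}^J(z_j-z_{j-1})+(w-z_J),\qquad z_j-z_{j-1}\in\cZ(D_{j-1}),\quad w-z_J\in\cZ(D_J).
\end{equation}

\begin{lemma}\label{LemTaylor}
Let $k\ge1$. Let $u\in\mH^1(\R^2)$ have compact support, vanish on $K$, and satisfy $-\Delta u=g$ in $\Xi$, with $g\in\mH^{k-1}(\R^2)$. For every $x\in\R^2$ and $r>0$ there is $q\in\cQ_k$ such that
\begin{equation}\label{Taylor}
\sup_{\mD(x,r)}|u-q|+\|\nabla(u-q)\|_{\mL^2(\mD(x,r/2))}\le C\,r^{k+1}\inf_{\mD(x,r)}\cM(\nabla^{k-1}g).
\end{equation}
\end{lemma}

\begin{pf}
Denote the infimum by $N$, so that $\langle\nabla^{k-1}g\rangle_{D_j}\le N$ for all $j\ge0$. We first find $p\in\PP_{k-2}$ with
\begin{equation}\label{poly}
\langle g-p\rangle_{D_j}\le C\,(2^jr)^{k-1}N\qquad\forall j\ge0.
\end{equation}
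For $k=1$, take $p=0$. For $k\ge2$, the Bramble--Hilbert lemma gives $p_j\in\PP_{k-2}$ with $\langle g-p_j\rangle_{D_j}\le C(2^jr)^{k-1}N$. By equivalence of norms on $\PP_{k-2}$, we have $|p_i-p_{i-1}|\le C2^{(j-i)(k-2)}(2^ir)^{k-1}N$ on $D_j$ for $1\le i\le j$. Summing over $i$ proves (\ref{poly}) with $p=p_0$.

Choose $q'\in\cQ_k$ with $-\Delta q'=p$ in $\Xi$ and $q'=O(|\xi|^k)$ at infinity. We apply (\ref{tele}) to $w=u-q'$ and $F=g-p$. By (\ref{HarmAll}) with $m=k+1$, (\ref{zj}) and (\ref{poly}),
\[
e_{k+1}(w;x,r)\le C\sum_{j=0}^J2^{-j(k+2)}(2^jr)^{k+1}N+C\,2^{-J(k+2)}\sup_{D_J}|w| .
\]
The sum is at most $Cr^{k+1}N$, and the last term tends to zero as $J\to\infty$. So there is $q\in q'+\cH_{k+1}$ with $|u-q|\le Cr^{k+1}N$ on $D_0$. Since $u-q$ vanishes on $K$, Caccioppoli's inequality gives
\[
\int_{\mD(x,r/2)}|\nabla(u-q)|^2\le\frac C{r^2}\int_{D_0}|u-q|^2+C\int_{D_0}|g-p|\,|u-q|\le C\,r^{2k+2}N^2 .
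\]
\end{pf}

We can now prove the first main result.

\begin{proposition}\label{MainHigh}
Let $k\ge1$ and $f\in\mH^{k-1}(\Om)$, and let $u^h_\delta$ solve (\ref{Gal}) with $\mX=\mX^h_{\delta,k}$. For all $\delta\in(0,\delta_0]$ and all $h$,
\begin{align}
\|u_\delta-u^h_\delta\|_{\mH^1(\Om_\delta)}&\le C\,(h^k+\eps_k(h))\,\|f\|_{\mH^{k-1}(\Om)},\label{H1}\\
\|u_\delta-u^h_\delta\|_{\mL^2(\Om_\delta)}&\le C\,(h+\eps_1(h))\,(h^k+\eps_k(h))\,\|f\|_{\mH^{k-1}(\Om)}.\label{L2}
\end{align}
The constant depends only on $k$, $\Om$, $\om$, $\chi$ and the shape regularity of the mesh.
\end{proposition}

\begin{pf}
For $h>r_0$, (\ref{H1}) follows from (\ref{Cea}) with $v=0$. Assume $h\le r_0$, so that $\sum_{i\in I}\varphi_i=1$ on $\mD_{r_0}$.

Both sides of (\ref{Taylor}) are invariant under dilations. Thus Lemma \ref{LemTaylor} holds, with the same constant, for the hole $\overline\om_\delta$ and the profiles $q(\cdot/\delta)$. We apply it to $u=\chi u_\delta$ on the disks $\mD(x_i,2h_i)$, $i\in I$, and call $q_i$ the resulting rescaled profiles. Since $|\nabla\varphi_i|\le C/h_i$ and $|S_i|\ge ch_i^2$,
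\[
\|\nabla(\varphi_i(u-q_i))\|_{\mL^2(S_i)}\le Ch_i^{k+1}\inf_{S_i}\cM(\nabla^{k-1}g)\le Ch^k\,\|\cM(\nabla^{k-1}g)\|_{\mL^2(S_i)} .
\]
Each triangle lies in at most three of the sets $S_i$. Summing the squares and using (\ref{split}), we get
\[
\Big\|\nabla\Big(\chi u_\delta-\sum_{i\in I}\varphi_iq_i\Big)\Big\|_{\mL^2(\Om)}\le Ch^k\,\|\cM(\nabla^{k-1}g)\|_{\mL^2(\R^2)}\le Ch^k\,\|f\|_{\mH^{k-1}(\Om)} .
\]
By (\ref{split}) again, there is $v\in\mV^h$ with $\|(1-\chi)u_\delta-v\|_{\mH^1(\Om)}\le C\eps_k(h)\|f\|_{\mH^{k-1}(\Om)}$. The function $(1-\chi)u_\delta-\psi v=\psi((1-\chi)u_\delta-v)$ satisfies the same bound. Inserting $\psi v+\sum_i\varphi_iq_i$ in (\ref{Cea}) proves (\ref{H1}).

Finally, $\mX^h_{\delta,1}\subset\mX^h_{\delta,k}$. We can therefore apply (\ref{H1}) with $k=1$ to the solution of (\ref{Pb}) with datum $u_\delta-u_\delta^h$. The Aubin--Nitsche argument gives (\ref{L2}).
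\end{pf}

\begin{remark}
The rate is optimal. Let $\mX\subset\mH^1(\Om_\delta)$ be any space of dimension $n\ge1$. Place $n+1$ disjoint copies of a smooth bump, scaled to width $cn^{-1/2}$, in $\mD_{2r_0}\setminus\overline\mD_{r_0}$. Their span contains some $u\neq0$ which is $\mH^1$-orthogonal to $\mX$. This function solves (\ref{Pb}) with $f=-\Delta u$, and its distance to $\mX$ is $\|u\|_{\mH^1}\ge cn^{-k/2}\|f\|_{\mH^{k-1}}$. For $n\le Ch^{-2}$, this is at least $ch^k\|f\|_{\mH^{k-1}}$.
\end{remark}

\begin{remark}
For several inclusions with distinct fixed centres, one uses a cut-off function and a space of profiles near each centre. The same proof gives (\ref{H1}) and (\ref{L2}), with a constant independent of the sizes of all the inclusions.
\end{remark}

\begin{remark}
This section does not use (F3), and needs Lemma \ref{LemP}(iii) only with $\alpha=1/2$. For any Jordan domain, that bound follows from Beurling's estimate, and continuity up to $\partial\om$ from Wiener's criterion. Proposition \ref{MainHigh} therefore holds for every quasidisk $\om$, for instance the von Koch snowflake.
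\end{remark}

\section{Analysis of the weighted method}\label{secWeight}

The second main result states that, at first order, one unknown per vertex is enough.

\begin{proposition}\label{MainWeight}
Let $\delta\in(0,\delta_0]$ and $h>0$. If $f\in\mL^2(\Om)$, the solution of (\ref{Gal}) with $\mX=\mW^h_\delta$ satisfies (\ref{H1}) and (\ref{L2}) with $k=1$. If $f\in\mL^p(\Om)$ for some $p>2$, the solution of (\ref{Weighted}), without additional unknowns, satisfies
\begin{equation}\label{Lp}
\|u_\delta-P_\delta w^h\|_{\mH^1(\Om_\delta)}\le C_p\,(h+\eps_1(h))\,\|f\|_{\mL^p(\Om)} .
\end{equation}
\end{proposition}

The proof rests on a regularity lemma and an interpolation lemma, both stated for $\delta=1$. The first says that, although $u$ is not in $\mH^2$, the quotient $u/P$ has two derivatives in a weighted sense. For smoother boundaries, a gain of regularity for such quotients is known as the higher order boundary Harnack principle of De Silva and Savin \cite{DS}. For a compactly supported $g$, define the vector
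\[
\bl_\delta(g):=\frac1{2\pi}\int_{\R^2\setminus\overline\om_\delta}\frac{y}{\max(|y|,R_0\delta)^2}\,g(y)\,dy .
\]

\begin{lemma}\label{LemReg}
Let $u\in\mH^1(\R^2)$ have compact support, vanish on $K$, and satisfy $-\Delta u=g\in\mL^2(\Xi)$ in $\Xi$. Then
\[
\|P\,\nabla^2(u/P)\|_{\mL^2(\Xi)}\le C\,\big(\|g\|_{\mL^2(\Xi)}+|\bl_1(g)|\big).
\]
\end{lemma}

\begin{pf}
Extend $g$ by zero and set $N:=\|g\|_{\mL^2}+|\bl_1(g)|$. Let $U$ be the potential $-(2\pi)^{-1}\ln|\cdot|*g$ minus its mean on $\mD_{R_0}$. We have $\|\nabla^2U\|_{\mL^2(\R^2)}=\|g\|_{\mL^2}$, and the mean of $\nabla U$ on $\mD_{R_0}$ is $\bl_1(g)$. The Poincar\'e and Sobolev inequalities give
\begin{equation}\label{Ubound}
\|U\|_{\mH^2(\mD_{2R_0})}+\sup_{\mD_{2R_0}}|U|\le CN .
\end{equation}
Set $v:=U-\cB U$ in $\Xi$ and $v:=0$ on $K$, so that $|v|\le CN$ on $\mD_{2R_0}$. The function $u-v$ is harmonic in $\Xi$, vanishes on $\partial\om$, and is $O(\ln|\xi|)$ at infinity. Its Fourier series in $\zeta$ shows that it is a multiple of $P$. Hence $\nabla^2(u/P)=\nabla^2(v/P)$.

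\smallskip\noindent\emph{The region $|\xi|>R_0$.} Here $P\ge c\ln|\xi|$ and $|\nabla^jP|\le C|\xi|^{-j}$ for $j=1,2$. Thus
\begin{equation}\label{far}
|P\nabla^2(v/P)|\le|\nabla^2v|+\frac{C|\nabla v|}{|\xi|\ln|\xi|}+\frac{C|v|}{|\xi|^2\ln|\xi|}.
\end{equation}
Since $|\nabla^j\cB U|\le CN|\xi|^{-j}$ for $j\le2$, the contribution of $\cB U$ to the right hand side has $\mL^2$ norm at most $CN$. For $U$ we use, along rays, the Hardy inequalities
\[
\int_{R_0}^\infty\frac{a^2\,dr}{r\ln^2r}\le Ca(R_0)^2+C\int_{R_0}^\infty a'^2\,r\,dr,\qquad
\int_{R_0}^\infty\frac{a^2\,dr}{r^3\ln^2r}\le Ca(R_0)^2+C\int_{R_0}^\infty\frac{a'^2\,dr}{r\ln^2r}.
\]
We apply the first to the components of $\nabla U$, and then the second to $U$. The traces on $\partial\mD_{R_0}$ are controlled by (\ref{Ubound}). It follows that the right hand side of (\ref{far}) has $\mL^2$ norm at most $CN$.

\smallskip\noindent\emph{The region $\Xi\cap\mD_{R_0}$.} Cover it by Whitney disks $W=\mD(y,d_W/4)$, where $y\in\Xi\cap\mD_{R_0}$ and $d_W=d(y)$, in such a way that the disks $2W$ have bounded overlap. As $P$ is positive and harmonic, $|\nabla^jP|\le CP/d^j$ in $\Xi$. We apply the interior $\mH^2$ estimate to $v-aP$ and minimise over $a\in\R$. Recalling that $\cH_0=\R P$, we find
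\[
\|P\nabla^2(v/P)\|_{\mL^2(W)}\le C\|g\|_{\mL^2(2W)}+C\,d_W^{-1}\,e_0(v;y,d_W/2).
\]
The number of disks with $d_W>1/2$ is bounded, and they contribute at most $CN$. To treat the others, put $s_n:=2^{-n}$ and let $Z_n$ be a maximal $s_n/4$-separated subset of $\partial\om$. If $s_n/4<d_W\le s_n/2$, then $2W\subset\mD(x,s_n)$ for some $x\in Z_n$, and each $x\in Z_n$ serves a bounded number of such disks. It therefore remains to prove that
\begin{equation}\label{sum}
\sum_{n\ge0}\beta_n^2\le CN^2,\qquad\text{where}\quad\beta_n:=s_n^{-1}\Big(\sum_{x\in Z_n}e_0(v;x,s_n)^2\Big)^{1/2}.
\end{equation}

For $y\in Z_j$, set $a_j(y):=s_j^2\langle g\rangle_{\mD(y,2s_j)}$ if $j\ge1$, and $a_0(y):=N$. For $x\in Z_n$ and $0\le j\le n$, choose $y_j(x)\in Z_j$ within distance $s_j$ of $x$. We use (\ref{tele}) with $w=v$, $r=s_n$ and $J=n$. By (\ref{zj}), (\ref{HarmBdry}) with $m=0$, and the doubling property in Lemma \ref{LemP}(i),
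\[
e_0(v;x,s_n)\le C\sum_{j=0}^n\Big(\frac{\mu(x,s_n)}{\mu(y_j(x),s_j)}\Big)^2a_j(y_j(x)).
\]
Take the $\ell^2$ norm over $x\in Z_n$ and use the triangle inequality in $j$. For each $j$, group the points $x$ according to $y_j(x)$ and apply Lemma \ref{LemP}(iv) to each group. This gives
\[
\beta_n\le C\sum_{j=0}^n2^{-(n-j)(\alpha-1/2)}\,c_j,\qquad\text{where}\quad c_j:=s_j^{-1}\Big(\sum_{y\in Z_j}a_j(y)^2\Big)^{1/2}.
\]
Because $\alpha>1/2$, Young's inequality yields $\sum\beta_n^2\le C\sum c_j^2$. Clearly $c_0\le CN$. By (\ref{cork}), each $\mD(y,s_j)$ with $y\in Z_j$ contains a disk $B_{j,y}$ of radius $cs_j$ on which $cs_j\le d\le s_j$. These disks have bounded overlap as both $j$ and $y$ vary. Hence
\[
\sum_{j\ge1}c_j^2=\sum_{j\ge1}\sum_{y\in Z_j}s_j^2\,\langle g\rangle^2_{\mD(y,2s_j)}\le C\sum_{j,y}\int_{B_{j,y}}(\cM g)^2\le C\|g\|^2_{\mL^2}.
\]
This proves (\ref{sum}).
\end{pf}

The second lemma relies on a Poincar\'e inequality with weight $P^2$. Inequalities of this kind are due to Gyrya and Saloff-Coste \cite{GS}. We prove the pointwise form that we need.

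\begin{lemma}\label{LemInterp}
Let $w\in\mH^2_{\rm loc}(\Xi)$ with $P\nabla^2w\in\mL^2(\Xi)$. Consider any triangulation of size $h$ of a polygon $\mathcal O$. There is a continuous piecewise affine function $\Pi w$ such that
\[
\|P\,\nabla(w-\Pi w)\|_{\mL^2(\mathcal O\cap\Xi)}\le C\,h\,\|P\,\nabla^2w\|_{\mL^2(\Xi)},
\]
and $\Pi w$ vanishes at the vertices whose distance to the support of $w$ exceeds $Ch$. The constant depends only on $\om$ and the shape regularity.
\end{lemma}

\begin{pf}
Let $M$ be the uncentred Hardy--Littlewood maximal operator. Expressions containing the factor $P$ are extended by zero on $K$. We claim that there is $\Lambda\ge1$ with the following property. For each disk $D$ of radius $r$ meeting $\Xi$, there is a disk $B\subset\Lambda D\cap\Xi$ of radius $cr$ such that
\begin{equation}\label{Poinc}
\sup_DP\le C\inf_BP,\qquad P\,|v-v_B|\le Cr\,M(1_{\Lambda D}P|\nabla v|)\quad\text{a.e. in }D\cap\Xi,
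\end{equation}
for all $v\in\mH^1_{\rm loc}(\Xi)$. Here $v_B$ is the mean of $v$ on $B$.

By (\ref{cork}), there is $x_*$ within distance $Cr$ of $D$ with $d(x_*)\ge r$. Join $x\in D\cap\Xi$ to $x_*$ by a curve as in (F2), parametrised on $[0,1]$ with constant speed $|\gamma|\le Cr$. Then $d(\gamma(t))\ge2ctr$ for a fixed $c>0$. This is clear if $|\gamma|\le r/2$. Otherwise it follows from (F2) for $t\le1/2$, and from (F2) together with $d(\gamma(t))\ge r-(1-t)|\gamma|$ for $t\ge1/2$. Put $B_t:=\mD(\gamma(t),ctr)$ and $B:=B_1$, which does not depend on $x$. For $y\in B_t$ we have $|x-y|\le Ctr\le Cd(y)$. So $P(x)\le CP(y)$ by Lemma \ref{LemP}(i), and $t=1$ gives the first part of (\ref{Poinc}). If $x$ is a Lebesgue point of $v$, then $v_{B_t}\to v(x)$ as $t\to0$. Differentiating $v_{B_t}$ in $t$, we obtain
\[
P(x)\,|v(x)-v_B|\le Cr\int_0^1\frac1{|B_t|}\int_{B_t}P|\nabla v|\,dy\,dt\le Cr\,M(1_{\Lambda D}P|\nabla v|)(x),
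\]
with $\Lambda$ so large that all $B_t$ lie in $\Lambda D$. This proves (\ref{Poinc}).

Put $\Theta:=P|\nabla^2w|$. We choose the gradient of an affine function $A_D$ by applying (\ref{Poinc}) to $\nabla w$ on $\Lambda D$. We then choose its constant term by applying (\ref{Poinc}) to $w-A_D$ on $D$. Writing $M^j$ for the iterates of $M$, we get
\begin{equation}\label{affine}
P|\nabla(w-A_D)|\le Cr\,M\Theta,\qquad P|w-A_D|\le Cr^2M^2\Theta\qquad\text{a.e. in }D\cap\Xi .
\end{equation}
Moreover, $A_D=0$ if $w$ vanishes on $\Lambda^2D\cap\Xi$. We also set $A_D:=0$ if $D\subset K$.

For each vertex $x_i$, let $A_i$ be the affine function of the disk $\mD(x_i,3\Lambda h_i)$, and define $\Pi w(x_i):=A_i(x_i)$. Let $\tau$ be a triangle meeting $\Xi$, with diameter $h_\tau$ and vertices $x_1,x_2,x_3$. Let $B$ be associated by (\ref{Poinc}) with a disk of radius $h_\tau$ containing $\tau$. The three disks $\mD(x_i,3\Lambda h_i)$ contain both $B$ and $\tau$. By equivalence of norms on $\PP_1$, (\ref{Poinc}) and (\ref{affine}),
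\[
\sup_\tau P\ \sup_\tau|A_i-A_1|\le\frac C{|B|}\int_BP\,|A_i-A_1|\le\frac{Ch_\tau^2}{|B|}\int_BM^2\Theta\le Ch_\tau^2\inf_\tau M^3\Theta .
\]
On $\tau$, the function $\Pi w-A_1$ is affine, with values $(A_i-A_1)(x_i)$ at the vertices. Together with (\ref{affine}), this gives $P|\nabla(w-\Pi w)|\le Ch_\tau(M\Theta+M^3\Theta)$ a.e. in $\tau\cap\Xi$. We conclude by the boundedness of $M$ on $\mL^2(\R^2)$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{MainWeight}]
By (\ref{Cea}) we may assume that $h$ is smaller than a fixed constant. By dilation, Lemmas \ref{LemReg} and \ref{LemInterp} hold with the same constants for $\overline\om_\delta$, $P_\delta$, $\bl_\delta$ in place of $K$, $P$, $\bl_1$. Let $u\in\mH^1_0(\Om_\delta)$ be supported in $\overline\mD_{r_0}$, with $\Delta u\in\mL^2(\Om_\delta)$. Then $\Pi(u/P_\delta)$ vanishes on $\partial\Om^h$, so it belongs to $\mV^h$. The two lemmas and (\ref{ground}) give
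\begin{equation}\label{inner}
\inf_{v\in\mV^h}\|\nabla(u-P_\delta v)\|_{\mL^2(\Om)}\le Ch\,\big(\|\Delta u\|_{\mL^2(\Om_\delta)}+|\bl_\delta(\Delta u)|\big).
\end{equation}

Next we approximate $(1-\chi)u_\delta$. We have $P_\delta\le CL$ on $\Om$, and $L/P_\delta$ is bounded in $\mathscr C^2(\overline\Om\setminus\mD_{r_0/2})$ uniformly in $\delta$. Thus $z:=L(1-\chi)u_\delta/P_\delta\in\mH^1_0(\Om)$ satisfies $\|\Delta z\|_{\mL^2(\Om)}\le C\|f\|_{\mL^2(\Om)}$. If $v\in\mV^h$ is its best approximation, (\ref{ground}) yields
\begin{equation}\label{outer}
\|\nabla((1-\chi)u_\delta-P_\delta v/L)\|_{\mL^2(\Om)}=L^{-1}\|P_\delta\nabla(z-v)\|_{\mL^2(\Om)}\le C\eps_1(h)\|f\|_{\mL^2(\Om)} .
\end{equation}

Let $g$ be as in (\ref{split}). It is supported in $\mD_{r_0}$ and equals $f$ on $\mD_{r_0/2}$. H\"older's inequality gives
\begin{equation}\label{ell}
|\bl_\delta(g)|\le C_p\|f\|_{\mL^p(\Om)}\quad(p>2),\qquad|\bl_\delta(g)|\le C\sqrt L\,\|f\|_{\mL^2(\Om)} .
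\end{equation}
The first of these bounds, (\ref{inner}) with $u=\chi u_\delta$, (\ref{outer}) and (\ref{Cea}) prove (\ref{Lp}).

For $f\in\mL^2(\Om)$, we use $Y_1,Y_2$ to cancel $\bl_\delta(g)$. In $\Om_\delta$, the function $\Delta Y_j$ is supported in $\{R_0\delta\le|x|\le r_0\}$, where $|\Delta Y_j|\le C/(L|x|)$. Hence
\begin{equation}\label{DY}
\|\Delta Y_j\|_{\mL^2(\Om_\delta)}\le C/\sqrt L .
\end{equation}
By Green's formula,
\[
\bl_\delta(-\Delta Y_j)=\frac1{2\pi}\int_{|\xi|=R_0}\Big(\frac{\xi}{|\xi|^2}\,\partial_rQ_j-Q_j\,\partial_r\frac{\xi}{|\xi|^2}\Big)\,d\sigma .
\]
Since $Q_j$ and $\xi/|\xi|^2$ are harmonic, the radius $R_0$ can be replaced by any larger one. Letting it tend to infinity, we find that $\bl_\delta(-\Delta Y_j)$ is the $j$-th basis vector of $\R^2$. Write $\bl_\delta(g)=(l_1,l_2)$ and set $u:=\chi u_\delta-l_1Y_1-l_2Y_2$. Then $\bl_\delta(\Delta u)=0$, and $\|\Delta u\|_{\mL^2(\Om_\delta)}\le C\|f\|_{\mL^2(\Om)}$ by (\ref{split}), (\ref{ell}) and (\ref{DY}). Now (\ref{inner}), (\ref{outer}) and (\ref{Cea}) give (\ref{H1}) with $k=1$. Estimate (\ref{L2}) follows by duality.
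\end{pf}

\begin{remark}
The two extra unknowns cannot be omitted for $p=2$. Take $u_\delta=Y_1$, so that $\|f\|_{\mL^2}\le C/\sqrt L$, and take $\PP_1$ elements on a quasi-uniform mesh with $h=\delta/4$. After dilation by $1/\delta$, the annulus $3R_0/4<|\xi|<R_0$ contains a disk of fixed radius on which $w^h$ is affine. The function $Q_1/P$ is real analytic in $\Xi$, unbounded and sublinear, so it is affine on no disk. By (\ref{ground}) and compactness, the error of (\ref{Weighted}) is at least $c\delta\ge c'h\sqrt L\,\|f\|_{\mL^2}$.
\end{remark}

\section{Sharp estimate for the scheme of Chesnel and Claeys}\label{secCC}

Let $u_0\in\mH^1_0(\Om)$ solve $-\Delta u_0=f$ in $\Om$. Let $G=-(2\pi)^{-1}\ln|x|+G_{\rm reg}$ be the Green function of $\Om$ with pole $0$. Set
\[
\mathbf s:=-\frac{\chi\ln|x|}{2\pi},\quad\tilde G:=G-\mathbf s,\quad G_0:=G_{\rm reg}(0),\quad\beta:=\frac{2\pi}{\ln(\mathsf c\delta)},\quad\lambda:=\frac{\beta}{1-\beta G_0}.
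\]
The practical scheme of \cite[Section 5]{CC} returns $\hat u^h_\delta:=w^h+\beta w^h(0)\,\mathbf s$, where $w^h\in\mV^h$ solves
\begin{equation}\label{CCscheme}
\int_\Om\nabla w^h\cdot\nabla v\,dx+\beta\,w^h(0)\int_\Om\Delta\tilde G\,v\,dx=\int_\Om fv\,dx\qquad\forall v\in\mV^h .
\end{equation}

\begin{proposition}\label{PropCC}
Let $\mV^h$ be a Lagrange space of fixed degree on a quasi-uniform mesh, with $\eps_1(h)\le Ch$, and let $0<r\le r_0$. There are $\delta_1,C_r>0$ such that, for all $\delta\le\delta_1$, $h\le r_0$ and $f\in\mL^2(\Om)$, Problem (\ref{CCscheme}) has a unique solution and
\[
\|u_\delta-\hat u^h_\delta\|_{\mH^1(\Om\setminus\overline\mD_r)}\le C_r\,\big(\delta\,|\ln\delta|^{-1/2}+h\big)\,\|f\|_{\mL^2(\Om)} .
\]
If $\int\xi\,d\nu(\xi)\ne0$, the term $\delta|\ln\delta|^{-1/2}$ cannot be replaced by one of smaller order.
\end{proposition}

\begin{pf}
Below, every $O(\cdot)$ contains the factor $\|f\|_{\mL^2(\Om)}$. Let $R^h$ be the Ritz projection onto $\mV^h$, and let $z\in\mH^1_0(\Om)$ with $\Delta z\in\mL^2(\Om)$. The errors of $R^hz$ in $\mH^1$ and $\mL^2$ are at most $Ch\|\Delta z\|_{\mL^2}$ and $Ch^2\|\Delta z\|_{\mL^2}$. Interior regularity, nodal interpolation and an inverse inequality on a triangle containing $0$ then give $|(z-R^hz)(0)|\le Ch\|\Delta z\|_{\mL^2}$.

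Problem (\ref{CCscheme}) says that $w^h=R^hu_0+\beta w^h(0)R^h\tilde G$. Since $(R^h\tilde G)(0)$ is bounded, it is uniquely solvable for small $\delta$, and
\[
\beta w^h(0)=\frac{\beta\,(R^hu_0)(0)}{1-\beta\,(R^h\tilde G)(0)}=\lambda u_0(0)+O(h).
\]
Consequently
\begin{equation}\label{CCdisc}
\hat u^h_\delta=u_0+\lambda u_0(0)\,G+O(h)\qquad\text{in }\mH^1(\Om\setminus\overline\mD_r).
\end{equation}

The function $u_0$ differs from the logarithmic potential of $f$ by a harmonic function. For $|x|\le R_0\delta$, the $\mL^2(\Om)$ norm of $\ln|x-\cdot|-\ln|\cdot|$ is at most $C\delta|\ln\delta|^{1/2}$. Therefore
\begin{equation}\label{mod}
u_0-u_0(0)=O(\delta|\ln\delta|^{1/2})\qquad\text{on }\partial\om_\delta .
\end{equation}
Let $b_\delta$ be the bounded harmonic function outside $\overline\om_\delta$ which equals $u_0$ on $\partial\om_\delta$. Its value at infinity is $m_\delta:=\int u_0(\delta\xi)\,d\nu(\xi)$. By (\ref{mod}), $b_\delta-m_\delta=O(\delta^2|\ln\delta|^{1/2})$ for $|x|\ge r/2$. Consider
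\[
v_\delta:=u_0-b_\delta+m_\delta+\lambda m_\delta\big(G_{\rm reg}-P_\delta/2\pi-1/\beta\big).
\]
Since $1/\lambda=1/\beta-G_0$, on $\partial\om_\delta$ we have $v_\delta=\lambda m_\delta(G_{\rm reg}-G_0)=O(\delta/|\ln\delta|)$. For $|x|\ge r/2$, the expansion of $P$ gives $v_\delta=u_0+\lambda m_\delta G+O(\delta/|\ln\delta|)$. Thus the harmonic function $u_\delta-v_\delta$ is $O(\delta/|\ln\delta|)$ on $\partial\Om_\delta$, and hence in $\Om_\delta$. It follows that $u_\delta-u_0-\lambda m_\delta G=O(\delta/|\ln\delta|)$ in $\Om\setminus\overline\mD_{r/2}$. This function is harmonic there and vanishes on $\partial\Om$, so Caccioppoli's inequality gives the same bound in $\mH^1(\Om\setminus\overline\mD_r)$. With (\ref{CCdisc}), we obtain
\begin{equation}\label{CCfinal}
u_\delta-\hat u^h_\delta=\lambda\,(m_\delta-u_0(0))\,G+O\big(\delta/|\ln\delta|+h\big)\qquad\text{in }\mH^1(\Om\setminus\overline\mD_r).
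\end{equation}
The estimate follows from (\ref{mod}).

For the last assertion, let $a:=\int\xi\,d\nu$ and choose $u_0(x)=\eta_\delta(x)\,a\cdot x$, with $\eta_\delta$ from (\ref{dipoles}). Then $\|f\|_{\mL^2(\Om)}\le C|\ln\delta|^{-1/2}$, as in (\ref{DY}), while $m_\delta-u_0(0)=\delta|a|^2$. By (\ref{CCfinal}), the error is at least $c\,\delta|\ln\delta|^{-1/2}\|f\|_{\mL^2(\Om)}$ when $\delta$ is small and $h\le\delta/|\ln\delta|$.
\end{pf}

In particular, the saturation in (\ref{CCest}) is a property of the scheme (\ref{CCscheme}) itself. Reaching (\ref{Goal}) requires a different method, such as those of Section \ref{secConstr}.

\end{document}
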